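\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathcal N}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\pair}[2]{\langle#1,#2\rangle}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Mp}{Mp}

\title{Joint spectra of $p$-adic integrable systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
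\subjclass[2020]{Primary 37J35, 81Q20; Secondary 11S80, 22E50}
\keywords{$p$-adic integrable system, inverse spectral problem, Weyl law, stationary phase}

\begin{document}

\begin{abstract}
Over the real numbers, a toric or semitoric integrable system is determined by its semiclassical joint spectrum. Pelayo, Voevodsky, and Warren posed the corresponding inverse problem over the $p$-adic numbers. In this paper, we use coherent states, and the exactness of $p$-adic stationary phase, to quantise every integrable system on a compact, $p$-adic symplectic manifold. We prove that the multiplicity of every joint eigenvalue is given by Weyl's law, with no error term and with no hypothesis on the singularities. It follows that two systems are isospectral exactly when they are isomorphic outside closed null sets. Systems without critical points are classified by their spectra; but every system is isospectral to uncountably many others, and the $p$-adic analogue of the inverse spectral conjecture for semitoric systems is false.
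\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{History}

The inverse spectral problem for integrable systems asks whether a classical system can be recovered from the joint spectrum of its quantisation, given for small values of Planck's constant $\hbar$. Over the real numbers, the answer is often yes. This was shown for Morse functions of one degree of freedom, under genericity hypotheses, by V\~u Ng\d{o}c \cite{VN}, and for toric systems by Charles, Pelayo, and V\~u Ng\d{o}c \cite{CPV}. Pelayo and V\~u Ng\d{o}c conjectured that the same is true for semitoric systems \cite[Conjecture 9.1]{PV}. Systems of Jaynes--Cummings type were treated in \cite{LPV}, and the general case by Le Floch and V\~u Ng\d{o}c \cite{LV}.

Pelayo, Voevodsky, and Warren \cite[\S7]{PVW} defined $p$-adic integrable systems, and proposed a programme for their study. They name the inverse spectral problem as one of their main motivations, and ask in particular whether a system can be recovered from its spectrum, and by what algorithm. The classical half of this programme has recently advanced a great deal. Crespo and Pelayo have analysed the Jaynes--Cummings model \cite{CP-JC}, classified linear normal forms \cite{CP-W}, proved Darboux's theorem \cite{CP-D}, and studied Hamiltonian actions \cite{CP-G}; and Terskii \cite{Ter} has proved an Eliasson--Vey theorem.

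Less is known about the quantum half. There is a well-developed $p$-adic quantum mechanics with complex wave functions \cite{VV,RTVW}, in which the Weil representation \cite{Weil} supplies the evolution for quadratic Hamiltonians; see \cite{VVZ} for the spectrum of the harmonic oscillator. There is also a Weyl calculus for complex-valued symbols \cite{Haran,Bechata,GJ}. However, the Hamiltonians of an integrable system are $p$-adic-valued, so they are not symbols of self-adjoint operators. It is their flows that must be quantised. We know of no earlier definition of the joint spectrum of a general system, and of no earlier result on the inverse problem.

Over the real numbers, the Groenewold--van Hove theorem \cite{Groenewold,vanHove} obstructs an exact quantisation of non-linear flows. What one has instead is an approximation: a coherent state follows the classical trajectory, and is deformed by the linearised flow, up to an error of order $\hbar^{1/2}$ \cite{Hepp,CR}. The error comes from cubic terms in a phase. Since an additive character of a $p$-adic field is trivial near $0$, those terms have no effect at all in our setting, and we may take the approximation as a definition. We show that the result is an exactly functorial quantisation of analytic canonical transformations, which extends the usual quantisation of affine ones.

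We then compute all the resulting spectra. Let $F : M \to K^n$ be an integrable system on a compact, $2n$-dimensional symplectic manifold over a $p$-adic field $K$. Its joint eigenvalues are cells $B \subseteq K^n$ of diameter comparable to $\abs\hbar$, and we prove that, for all small $\hbar$ and for all cells at once,
\[
\text{multiplicity of $B$} = \abs\hbar^{-n}\vol F^{-1}(B).
\]
This holds for every $p$, and even for the cells that contain degenerate critical values. The corresponding trace formula has the shape of Kirillov's character formula, which was established for small, compact $p$-adic groups by Howe \cite{Howe}; here an arbitrary symplectic manifold takes the place of the co-adjoint orbit.

The multiplicity formula allows us to solve the inverse problem. The spectrum determines the system outside a closed null set, and determines nothing more. In particular, the $p$-adic analogues of the real theorems for toric and semitoric systems are false.

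The problem is posed in \cite{PVW} in informal terms, so we should say how we have read it. We use complex wave functions, as in \cite{VV}, and do not consider operators on $p$-adic Banach spaces. We also take phase spaces to be compact, so that multiplicities are finite (but see Remark \ref{rem:proper}).

\subsection{Outline of the paper}

We fix notation in \S\ref{sec:notn}, and recall the classical objects in \S\ref{sec:systems}. In \S\ref{sec:coherent}, we collect the facts that we need about the Heisenberg and Weil representations, paying attention to uniformity in $\hbar$.

The quantisation is constructed in \S\ref{sec:quant} (see Theorem \ref{thm:quant}). Everything there rests on Lemma \ref{lem:base-point}, which says that the propagation of a coherent state does not depend on the point about which we linearise. In \S\ref{sec:spectra}, we apply the construction to Hamiltonian flows, and define the joint spectrum (see Definition \ref{defn:spectrum}). We compute it in \S\ref{sec:trace} (see Theorems \ref{thm:trace} and \ref{thm:weyl}).

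The inverse problem is the subject of \S\ref{sec:inverse}. Away from the critical set, the system can be rebuilt by taking one box for each eigenvalue (see Corollary \ref{cor:rebuild}). Near the critical set, this is impossible (see Theorems \ref{thm:never} and \ref{thm:semitoric}). For Morse functions of one degree of freedom with distinct critical values, we identify the ambiguity precisely (see Theorem \ref{thm:morse}). Finally, Theorem \ref{thm:summary} characterises isospectrality in general.

\section{Notation}
\label{sec:notn}

Let $p$ be any prime, and $K$ a finite extension of $\Q_p$. We write $\OO$ for its ring of integers, $\varpi$ for a uniformiser, and $q$ for the order of the residue field, and normalise the absolute value by $\abs\varpi = q^{-1}$. Each space $K^m$ carries the maximum norm $\norm\cdot$, and the Haar measure for which $\OO^m$ has volume $1$. A \emph{lattice} is a compact, open $\OO$-submodule. The dual of a lattice $L \subseteq K^m$ is $L^* = \{E \in K^m : t\cdot E \in \OO \text{ for all } t \in L\}$.

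Manifolds and maps are \emph{analytic}, in the sense of being given locally by convergent power series. On a compact manifold, the remainder estimates in Taylor's formula are uniform in the base point. We shall use this without comment.

\begin{notn}
Fix $n \ge 1$, and put $V = K^{2n}$. For $z = (x, y)$ and $z' = (x', y')$ in $V$, put $\pair z{z'} = x\cdot y' - y\cdot x'$. We write
\[
\alpha = \half\pair z{dz}
\quad\text{and}\quad
\omega_0 = d\alpha = \sum dx_i \wedge dy_i.
\]
The letter $\Omega$, with or without decorations, denotes a compact, open subset of $V$.
\end{notn}

\begin{notn}
Fix a complex, additive character $\psi$ of $K$ that is trivial on $\OO$ but not on $\varpi^{-1}\OO$. For $\hbar \in K^\times$, put
\[
\psi_\hbar(a) = \psi(a/\hbar)
\quad\text{and}\quad
\delta = \abs\hbar^{1/2}.
\]
A statement holds \emph{for small $\hbar$} if it holds whenever $\abs\hbar$ is sufficiently small.
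\end{notn}

Thus $\psi_\hbar(a) = 1$ whenever $\abs a \le \delta^2$. In particular, for small $\hbar$, the character $\psi_\hbar$ is trivial on any quantity that is $O(\delta^3)$.

\section{Integrable systems}
\label{sec:systems}

Let $(M, \omega)$ be a non-empty, compact symplectic manifold of dimension $2n$ over $K$. It carries the Liouville measure $\vol = \abs{\omega^n/n!}$. The Hamiltonian vector field of an analytic function $H : M \to K$ is defined by $\iota_{X_H}\omega = dH$, and the Poisson bracket by $\{H, H'\} = \omega(X_H, X_{H'})$.

\begin{defn}[{\cite[Definition 7.1]{PVW}; see also \cite[\S3]{CP-JC}}]
An \emph{integrable system}, or just a \emph{system}, is a triple $(M, \omega, F)$, where $F = (F_1, \dots, F_n) : M \to K^n$ is analytic, all brackets $\{F_i, F_j\}$ vanish, and the set of critical points of $F$ has measure $0$. It is \emph{regular} if there are no critical points. An \emph{isomorphism} with $(M', \omega', F')$ is an analytic symplectomorphism $\phi : M \to M'$ such that $F' \circ \phi = F$.
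\end{defn}

We use the same notion of isomorphism for open subsets of systems.

\begin{defn}
The \emph{Duistermaat--Heckman measure} of a system is the measure $\nu_F = F_*\vol$ on $K^n$.
\end{defn}

\begin{rem}
\label{rem:darboux}
By Darboux's theorem \cite{CP-D}, every point of $M$ has a neighbourhood that is symplectomorphic to an open subset of $(V, \omega_0)$. Since $M$ is compact and totally disconnected, it is a finite, disjoint union of compact, open sets of this sort. We may translate their images so that they are disjoint. Thus $(M, \omega)$ is symplectomorphic to some $(\Omega, \omega_0)$.
\end{rem}

\section{Coherent states}
\label{sec:coherent}

We refer to \cite{Weil} and \cite[Chapitre 2]{MVW} for the following standard facts. The Weyl operators on $\HH = L^2(K^n)$ are given by
\[
W(x, y)f(w) = \psi_\hbar(\half x\cdot y - w\cdot y)f(w - x).
\]
They are unitary, and satisfy
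\begin{equation}
\label{eq:weyl}
W(z)W(z') = \psi_\hbar(\half\pair z{z'})W(z + z').
\end{equation}
Let $\Mp(V)$ be the metaplectic double cover of $\Sp(V)$. The Weil representation is the unique unitary representation $\rho$ of $\Mp(V)$ on $\HH$ such that
\begin{equation}
\label{eq:weil}
\rho(\mu)W(z) = W(Az)\rho(\mu)
\quad\text{whenever $\mu$ lies over $A \in \Sp(V)$.}
\end{equation}
Every locally constant, compactly supported function in $\HH$ has an open stabiliser in $\Mp(V)$. We suppress the dependence on $\hbar$ of $W$, of $\rho$, and of the objects in the next definition.

\begin{defn}
Put
\[
\Lambda = \{z \in V : \norm z \le \abs2\delta\}
\quad\text{and}\quad
\Lambda^\perp = \{z \in V : \psi_\hbar(\pair z\Lambda) = 1\}.
\]
Let $G \subseteq \HH$ be the space of vectors fixed by $W(\Lambda)$. A \emph{coherent state at $z$} is a vector $W(z)\xi$, with $\xi \in G$. Put $R_0 = q/\abs2$ and, for $R \ge R_0$,
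\[
G^R = \sum_{\norm v \le R\delta} W(v)G.
\]
\end{defn}

If we write $\Lambda = a\OO^{2n}$, then $\Lambda^\perp = a^{-1}\hbar\OO^{2n}$. Therefore $\Lambda \subseteq \Lambda^\perp$, and $\norm v \le R_0\delta$ for all $v \in \Lambda^\perp$.

\begin{lemma}
\label{lem:coherent}
\hfill
\begin{enumerate}
\item\label{it:decomp}
The space $\HH$ is the orthogonal sum of the spaces $W(z)G$, for $z \in V/\Lambda^\perp$; and $\dim G = \abs\hbar^{-n}\vol(\Lambda^\perp)$.
\item\label{it:trace}
If $(\xi_i)$ is an orthonormal basis of $G$, then $\sum_i (W(v)\xi_i, \xi_i)$ equals $\dim G$ for $v \in \Lambda$, and equals $0$ for all other $v \in V$.
\item\label{it:N}
There is a compact, open subgroup $\NN$ of $\Mp(V)$, independent of $\hbar$, that maps injectively to $\Sp(V)$ and fixes every vector of $G$.
\item\label{it:spread}
If $\mu$ ranges over a compact subset of $\Mp(V)$, then there is an $R$, independent of $\mu$ and $\hbar$, such that $\rho(\mu)G \subseteq G^R$.
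\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:weyl}, the restriction of $W$ to the compact group $\Lambda$ is a representation, and $W(z)G$ is its eigenspace for the character $\lambda \mapsto \psi_\hbar(\pair\lambda z)$. This gives the decomposition. The space $G$ consists of the functions on $a^{-1}\hbar\OO^n/a\OO^n$, so it has dimension $\abs{\hbar/a^2}^n = \abs\hbar^{-n}\vol(\Lambda^\perp)$.

If $v \notin \Lambda^\perp$, then $W(v)G$ is orthogonal to $G$. If $v \in \Lambda^\perp \setminus \Lambda$, then there is some $v' \in \Lambda^\perp$ with $\psi_\hbar(\pair{v'}v) \ne 1$. Conjugation by $W(v')$ multiplies the operator $W(v)|_G$ by this scalar, so its trace is $0$. This proves (\ref{it:trace}).

For $\tau \in K^\times$, a unitary dilation of $L^2(K^n)$ carries the operators $W(z)$ for $\tau^2\hbar$ to the operators $W(z/\tau)$ for $\hbar$. It therefore matches the two spaces $G$, and the two Weil representations. Since $K^\times/(K^\times)^2$ is finite, we need only prove (\ref{it:N}) for a single $\hbar$. It then holds because $G$ is spanned by finitely many vectors with open stabilisers.

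Finally, let $A$ be the image of $\mu$. There is a non-zero $c \in \OO$, depending only on the compact set, such that $c\OO^{2n} \subseteq A\OO^{2n}$, hence $c\Lambda \subseteq A\Lambda$. By \eqref{eq:weil}, $W(c\Lambda)$ fixes $\rho(\mu)G$. Its full space of fixed vectors is the sum of the $W(v)G$ with $v \in c^{-1}\Lambda^\perp$, so we may take $R = R_0/\abs c$.
\end{proof}

By Lemma \ref{lem:coherent}(\ref{it:decomp}) and the ultrametric inequality,
\begin{equation}
\label{eq:orth}
W(z)G^R \perp W(z')G^R
\quad\text{whenever $\norm{z - z'} > R\delta$.}
\end{equation}

\begin{defn}
For $\hbar$ so small that $\Omega + \Lambda^\perp = \Omega$, the \emph{state space} of $\Omega$ is
\[
\HH_\hbar(\Omega) = \bigoplus_{z \in \Omega/\Lambda^\perp} W(z)G.
\]
It has dimension $\abs\hbar^{-n}\vol(\Omega)$.
\end{defn}

\section{Quantisation of canonical transformations}
\label{sec:quant}

As in the real theory \cite{Kostant}, a symplectomorphism must be supplied with a little extra information if we want its quantisation to have a definite phase.

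\begin{defn}
A \emph{canonical transformation} $g : \Omega \to \Omega'$ is a triple $(\phi, S, \mu)$, where
\begin{itemize}
\item $\phi : \Omega \to \Omega'$ is an analytic symplectomorphism,
\item $S : \Omega \to K$ is an analytic function with $dS = \phi^*\alpha - \alpha$, and
\item $\mu : \Omega \to \Mp(V)$ is a continuous lift of $d\phi : \Omega \to \Sp(V)$.
\end{itemize}
Composition is defined by
\[
(\phi', S', \mu')(\phi, S, \mu)
= \bigl(\phi' \circ \phi,\ S + S' \circ \phi,\ (\mu' \circ \phi)\mu\bigr).
\]
A \emph{compact family} of canonical transformations $\Omega \to \Omega'$ is one that is parameterised by a compact manifold, with $\phi$ and $S$ jointly analytic, and $\mu$ jointly continuous, in the parameter and the point.
\end{defn}

Canonical transformations are invertible. Every analytic symplectomorphism underlies one, since $S$ and $\mu$ exist locally and $\Omega$ may be partitioned into small balls.

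\begin{notn}
For $g = (\phi, S, \mu)$ and $z \in \Omega$, let $T_z$ be the unitary operator
\[
T_z = \psi_\hbar(S(z))\,W(\phi(z))\,\rho(\mu(z)).
\]
\end{notn}

We would like to send $W(z)\xi$ to $T_z\xi$. A given vector is a coherent state at many different points, so we must check that this is consistent.

\begin{lemma}
\label{lem:base-point}
Fix $g$ and $R \ge R_0$. For small $\hbar$, we have
\[
T_zW(v)\xi = \psi_\hbar(\half\pair zv)\,T_{z + v}\xi
\quad\text{whenever $z \in \Omega$, $\norm v \le R\delta$, and $\xi \in G$.}
\]
The bound on $\abs\hbar$ may be chosen uniformly in a compact family.
\end{lemma}

\begin{proof}
All estimates below are uniform in $z$, and in the parameter of the family. For small $\hbar$, we have $z + v \in \Omega$. Put $A = d\phi(z)$, and write
\[
\phi(z + v) = \phi(z) + Av + r,
\quad\text{so that $\norm r = O(\delta^2)$.}
\]
Then the following hold for small $\hbar$.
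\begin{itemize}
\item $\mu(z)^{-1}\mu(z + v) \in \NN$, so that $\rho(\mu(z + v))\xi = \rho(\mu(z))\xi$.
\item $A^{-1}r \in \Lambda$, so that $W(r)$ fixes $\rho(\mu(z))\xi$, by \eqref{eq:weil}.
\item $W(Av + r) = W(Av)W(r)$, by \eqref{eq:weyl}, because $\pair{Av}r = O(\delta^3)$.
\end{itemize}
Using \eqref{eq:weyl} and \eqref{eq:weil} once more, we obtain
\begin{align*}
T_{z + v}\xi
&= \psi_\hbar\bigl(S(z + v) - \half\pair{\phi(z)}{\phi(z + v)}\bigr)
	W(\phi(z))W(Av)\rho(\mu(z))\xi \\
&= \psi_\hbar\bigl(e(v) - \half\pair zv\bigr)\,T_zW(v)\xi,
\end{align*}
where
\[
e(v) = S(z + v) - S(z) - \half\pair{\phi(z)}{\phi(z + v)} + \half\pair zv.
\]
Now $e(0) = 0$. Since $dS = \phi^*\alpha - \alpha$, the derivative of $e$ at $v$ in the direction $v'$ is
\[
\half\pair{\phi(z + v) - \phi(z)}{d\phi(z + v)v'} - \half\pair v{v'}.
\]
This has no constant term in $v$, and its linear term $\half\pair{Av}{Av'} - \half\pair v{v'}$ vanishes because $A$ is symplectic. Since $K$ has characteristic $0$, the Taylor series of $e$ has no terms of degree less than $3$. Thus $e(v) = O(\delta^3)$, and $\psi_\hbar(e(v)) = 1$ for small $\hbar$.
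\end{proof}

\begin{thm}
\label{thm:quant}
Let $g : \Omega \to \Omega'$ be a canonical transformation. For small $\hbar$, there is a unique linear map $U_\hbar(g) : \HH_\hbar(\Omega) \to \HH_\hbar(\Omega')$ such that
\begin{equation}
\label{eq:U}
U_\hbar(g)W(z)\xi = \psi_\hbar(S(z))\,W(\phi(z))\,\rho(\mu(z))\xi
\quad\text{for all $z \in \Omega$ and $\xi \in G$.}
\end{equation}
Further, each of the following holds for small $\hbar$.
\begin{enumerate}
\item\label{it:functor}
If $g' : \Omega' \to \Omega''$ is canonical, then $U_\hbar(g'g) = U_\hbar(g')U_\hbar(g)$.
\item\label{it:unitary}
The map $U_\hbar(g)$ is unitary.
\item\label{it:local}
If $\Omega_1 \subseteq \Omega$, then $U_\hbar(g|_{\Omega_1})$ is the restriction of $U_\hbar(g)$ to $\HH_\hbar(\Omega_1)$.
\item\label{it:affine}
If $\phi(z) = Az + b$, $S(z) = c + \half\pair b{Az}$, and $\mu$ is constant, then $U_\hbar(g)$ is the restriction of $\psi_\hbar(c)W(b)\rho(\mu)$.
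\end{enumerate}
The bounds on $\abs\hbar$ for existence, and for (\ref{it:functor}) and (\ref{it:unitary}), may be chosen uniformly when $g$ and $g'$ vary in compact families.
\end{thm}

\begin{proof}
Uniqueness is clear. For existence, choose representatives $z_i$ for $\Omega/\Lambda^\perp$, and define $U : \HH_\hbar(\Omega) \to \HH$ by $UW(z_i)\xi = T_{z_i}\xi$. If $z = z_i + v$, with $v \in \Lambda^\perp$, then $W(v)$ preserves $G$, so \eqref{eq:weyl} and Lemma \ref{lem:base-point} give
\[
UW(z)\xi = \psi_\hbar(-\half\pair{z_i}v)\,T_{z_i}W(v)\xi = T_z\xi.
\]
This is \eqref{eq:U}. Now fix any $R \ge R_0$. If $z \in \Omega$ and $\norm v \le R\delta$, then, for small $\hbar$, the same two facts give
\[
UW(z)W(v)\xi = \psi_\hbar(\half\pair zv)\,T_{z + v}\xi = T_zW(v)\xi.
\]
That is,
\begin{equation}
\tag{$*$}
\label{eq:wide}
UW(z)\eta = T_z\eta
\quad\text{for all $z \in \Omega$ and $\eta \in G^R$.}
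\end{equation}

By Lemma \ref{lem:coherent}(\ref{it:spread}), we may choose $R_1$ so that $\rho(\mu(z))G \subseteq G^{R_1}$ for all $z \in \Omega$. Then $UW(z)G \subseteq W(\phi(z))G^{R_1}$, which lies in $\HH_\hbar(\Omega')$ for small $\hbar$. Applying \eqref{eq:wide} to $g'$, with $R = R_1$, gives
\[
U_\hbar(g')U_\hbar(g)W(z)\xi
= \psi_\hbar\bigl(S(z) + S'(\phi(z))\bigr)
	W\bigl(\phi'(\phi(z))\bigr)
	\rho\bigl(\mu'(\phi(z))\mu(z)\bigr)\xi.
\]
This proves (\ref{it:functor}), and so shows that $U$ is invertible.

For (\ref{it:unitary}), it remains to see that $U$ preserves the inner product of two coherent states $W(z)\xi$ and $W(z')\xi'$. Since $\phi^{-1}$ is Lipschitz, there is an $R_2 \ge R_0$, independent of $\hbar$, such that $\norm{z - z'} > R_2\delta$ implies $\norm{\phi(z) - \phi(z')} > R_1\delta$. For such $z$ and $z'$, both the states and their images are orthogonal, by \eqref{eq:orth}. If instead $\norm{z - z'} \le R_2\delta$, then both states lie in $W(z)G^{R_2}$. On that space, by \eqref{eq:wide}, $U$ agrees with the unitary operator $T_zW(z)^{-1}$.

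Statements (\ref{it:local}) and (\ref{it:affine}) follow from uniqueness, together with \eqref{eq:weyl} and \eqref{eq:weil}. Finally, in a compact family, the maps $\mu$ take values in a single compact set, and the maps $\phi^{-1}$ are jointly analytic. Thus $R_1$ and $R_2$ may be chosen uniformly, and the last assertion follows from that of Lemma \ref{lem:base-point}.
\end{proof}

\section{Flows and joint spectra}
\label{sec:spectra}

In this section and the next, $F : \Omega \to K^m$ is any analytic map whose components have vanishing Poisson brackets. We do not require that $m = n$, or that the components be independent. In particular, the results apply to an arbitrary single Hamiltonian. By Remark \ref{rem:darboux}, they also apply to every integrable system.

\begin{notn}
For $t \in K^m$, put $H_t = t\cdot F$ and $X_t = X_{H_t}$. Thus
\[
dH_t(z)v = \pair{X_t(z)}v
\quad\text{for $z \in \Omega$ and $v \in V$.}
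\]
\end{notn}

Partition $\Omega$ into balls $D = z_0 + a\OO^{2n}$, on each of which the components of $F$ belong to the Tate algebra $\mathcal A_D = K\langle(z - z_0)/a\rangle$. We give this algebra its Gauss norm. Then $X_t$ is a bounded derivation of $\mathcal A_D$, whose operator norm is $O(\norm t)$. For $t$ near $0$, the series $\exp(X_t)$ converges to an automorphism of $\mathcal A_D$, which is pull-back by an analytic automorphism $\phi_t$ of $D$. Put
\begin{equation}
\label{eq:action}
S_t = \sum_{j \ge 1} \frac1{j!}X_t^{j - 1}\bigl(H_t + \alpha(X_t)\bigr).
\end{equation}
Letting $D$ vary, we obtain maps $\phi_t$ and $S_t$ on $\Omega$ that are jointly analytic in $t$ and $z$.

\begin{defn}
\label{defn:admissible}
A lattice $L \subseteq K^m$ is \emph{admissible} if, for all $t \in L$ and all balls $D$ of the partition,
\begin{enumerate}
\item\label{it:op}
the operator norm of $X_t$ on $\mathcal A_D$ is at most $\abs{2p^2}$;
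\item\label{it:lift}
$d\phi_t(z)$ has a lift $\mu_t(z) \in \NN$ for all $z \in D$; and
\item\label{it:flat}
$\abs{H_t(z + v) - H_t(z) - \pair{X_t(z)}v} \le R_0^{-2}\norm v^2$ whenever $z, z + v \in D$.
\end{enumerate}
In this case, we put $g_t = (\phi_t, S_t, \mu_t)$ for $t \in L$.
\end{defn}

Since $\abs{j!} \ge \abs p^{j - 1}$ for $j \ge 1$, condition (\ref{it:op}) ensures that the series above converge. All sufficiently small lattices are admissible, and admissibility does not involve $\hbar$.

\begin{lemma}
\label{lem:flow}
If $L$ is admissible, then $(g_t)_{t \in L}$ is a compact family of canonical transformations, and $g_{t + t'} = g_tg_{t'}$.
\end{lemma}

\begin{proof}
On $\Omega \times K$, with co-ordinates $(z, s)$, consider
\[
\theta = ds - \alpha
\quad\text{and}\quad
\widetilde X_t = X_t + \bigl(H_t + \alpha(X_t)\bigr)\partial_s.
\]
The exponential of $\widetilde X_t$ is $(z, s) \mapsto (\phi_t(z), s + S_t(z))$. Since $\theta(\widetilde X_t) = H_t$, the Lie derivative of $\theta$ along $\widetilde X_t$ is $dH_t - \iota_{X_t}\omega_0 = 0$. Thus the exponential preserves $\theta$; that is, $dS_t = \phi_t^*\alpha - \alpha$. In particular, $\phi_t$ is symplectic.

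The bracket $[\widetilde X_t, \widetilde X_{t'}]$ projects to $[X_t, X_{t'}] = 0$, and the value of $\theta$ on it is $X_t(H_{t'}) = 0$. It therefore vanishes, which gives the group law for $\phi_t$ and $S_t$. The law for $\mu_t$ follows from the chain rule, because $\NN$ is a group that maps injectively to $\Sp(V)$.
\end{proof}

By Theorem \ref{thm:quant} and Lemma \ref{lem:flow}, for small $\hbar$, the map $t \mapsto U_\hbar(g_t)$ is a unitary representation of $L$ on $\HH_\hbar(\Omega)$. It is continuous, by \eqref{eq:U}. It plays the role of the real propagator $t \mapsto \exp(it\cdot\widehat F/\hbar)$. The characters of $L$ are the maps $t \mapsto \psi_\hbar(t\cdot E)$, and such a character determines, and is determined by, the coset $E + \hbar L^*$.

\begin{defn}
\label{defn:spectrum}
A \emph{cell} is a coset $B = E + \hbar L^*$ in $K^m$. Its \emph{multiplicity} is
\[
N_\hbar(B)
= \dim\{f \in \HH_\hbar(\Omega) :
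	U_\hbar(g_t)f = \psi_\hbar(t\cdot E)f \text{ for all } t \in L\}.
\]
We call $B$ a \emph{joint eigenvalue} if $N_\hbar(B) > 0$, and call the function $N_\hbar$ the \emph{joint spectrum}. We extend $N_\hbar$ additively to unions of cells. Two systems are \emph{isospectral} if, for some lattice that is admissible for both, their joint spectra agree for small $\hbar$.
\end{defn}

Eigenvalues are cells, rather than points, because a $p$-adic vector field determines its flow only for a bounded range of times.

\begin{example}
Suppose that $H_t(x, y) = f(x)$ depends only on position. Then $\phi_t(x, y) = (x, y - \nabla f(x))$ and $S_t = f - \half x\cdot\nabla f$. A coherent state at $z = (x, y)$ is supported where $\norm{w - x} \le R_0\delta$. Therefore, by Definition \ref{defn:admissible}(\ref{it:flat}) and \eqref{eq:weyl},
\begin{align*}
\psi_\hbar(f(w))\,W(z)\xi
&= \psi_\hbar\bigl(f(x) - x\cdot\nabla f(x)\bigr)W(0, -\nabla f(x))W(z)\xi \\
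&= \psi_\hbar(S_t(z))\,W(\phi_t(z))\xi.
\end{align*}
That is, $U_\hbar(g_t)$ is multiplication by $\psi_\hbar \circ f$, as one would expect. For linear and quadratic Hamiltonians, Theorem \ref{thm:quant}(\ref{it:affine}) shows that we recover the Weyl operators and the Weil representation.
\end{example}

\begin{rem}
\label{rem:choices}
The construction does not depend on co-ordinates. Indeed, lift an isomorphism $\phi : \Omega \to \Omega'$ of systems to a canonical transformation $g$. The associated map $\Omega \times K \to \Omega' \times K$ preserves $\theta$, so it matches the vector fields $\widetilde X_t$ on the two sides. Therefore $gg_t = g'_tg$ for all $t$ in some lattice, and $U_\hbar(g)$ intertwines the two representations of that lattice for small $\hbar$. The independence of the multiplicities will also be visible in Theorem \ref{thm:weyl}.
\end{rem}

\section{A trace formula}
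\label{sec:trace}

Fix an admissible lattice $L$. The trace of $U_\hbar(g_t)$ will turn out to be an integral over the points that are nearly fixed by $\phi_t$, with phase
\[
P_t(z) = S_t(z) - \half\pair z{\phi_t(z)}.
\]
Since we make no assumption about the critical points of $H_t$, we have no model for this set. We get around this by estimating everything in terms of $\norm{X_t(z)}$.

\begin{lemma}
\label{lem:estimates}
For all $t \in L$ and $z \in \Omega$,
\[
\norm{\phi_t(z) - z} = \norm{X_t(z)}
\quad\text{and}\quad
\abs{P_t(z) - H_t(z)} \le \norm{X_t(z)}^2.
\]
\end{lemma}

\begin{proof}
Let $D = z_0 + a\OO^{2n}$ be the ball containing $z$. Let $\zeta$ be the vector-valued function $z' \mapsto z' - z_0$ on $D$; it has Gauss norm $\abs a$. For $\sigma \in \OO$, put
\[
\gamma(\sigma) = \phi_{\sigma t}(z) - z = \sum_{j \ge 1} c_j\sigma^j,
\quad\text{where $c_j = \frac1{j!}(X_t^j\zeta)(z)$.}
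\]
In particular, $c_1 = X_t(z)$. For every $f \in \mathcal A_D$, we have
\[
\abs{(X_tf)(z)} = \abs{df(z)X_t(z)} \le \abs a^{-1}\norm f\,\norm{X_t(z)}.
\]
Apply this to the components of $X_t^{j - 1}\zeta$. By Definition \ref{defn:admissible}(\ref{it:op}), and the bound $\abs{j!} \ge \abs p^{j - 1}$, we obtain
\begin{equation}
\tag{$*$}
\label{eq:cj}
\norm{c_j} \le \abs{2p}^{j - 1}\norm{X_t(z)}.
\end{equation}
The first statement follows.

The function $\sigma \mapsto P_{\sigma t}(z)$ is given on $\OO$ by a single power series, with no constant term. Since $H_t$ is constant along the flow, \eqref{eq:action} shows that its derivative is
\[
H_t(z) + \half\pair{z + \gamma(\sigma)}{\gamma'(\sigma)} - \half\pair z{\gamma'(\sigma)}
= H_t(z) + \half\pair{\gamma(\sigma)}{\gamma'(\sigma)}.
\]
Comparing coefficients, and then putting $\sigma = 1$, gives
\[
P_t(z) - H_t(z) = \sum_{i, j \ge 1} \frac j{2(i + j)}\pair{c_i}{c_j}.
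\]
The term with $i = j = 1$ vanishes. In any other term, $k = i + j$ is at least $3$, so that $\abs k \ge \abs p^{k - 2}$. By \eqref{eq:cj}, that term has absolute value at most
\[
\frac{\abs{2p}^{k - 2}}{\abs2\,\abs p^{k - 2}}\norm{X_t(z)}^2
\le \norm{X_t(z)}^2.\qedhere
\]
\end{proof}

\begin{thm}
\label{thm:trace}
For small $\hbar$, we have
\[
\tr U_\hbar(g_t) = \abs\hbar^{-n}\int_\Omega \psi_\hbar(t\cdot F(z))\,dz
\quad\text{for all $t \in L$.}
\]
\end{thm}

\begin{proof}
We take $\hbar$ so small that Theorem \ref{thm:quant} applies to the whole family $(g_t)$, and that each ball of the partition is stable under translation by $\Lambda^\perp$. Let $(\xi_i)$ be an orthonormal basis of $G$. For any $z \in \Omega$, the vectors $W(z)\xi_i$ form an orthonormal basis of the summand of $\HH_\hbar(\Omega)$ indexed by $z + \Lambda^\perp$. Therefore
\[
\tr U_\hbar(g_t)
= \frac1{\vol(\Lambda^\perp)}\int_\Omega
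	\sum_i \bigl(U_\hbar(g_t)W(z)\xi_i, W(z)\xi_i\bigr)\,dz.
\]
Since $\mu_t(z) \in \NN$, we have by \eqref{eq:U} and \eqref{eq:weyl} that
\[
U_\hbar(g_t)W(z)\xi_i = \psi_\hbar(P_t(z))\,W(z)W(\phi_t(z) - z)\xi_i.
\]
Parts (\ref{it:decomp}) and (\ref{it:trace}) of Lemma \ref{lem:coherent} now give
\[
\tr U_\hbar(g_t)
= \abs\hbar^{-n}\int_{\{z \,:\, \phi_t(z) - z \in \Lambda\}} \psi_\hbar(P_t(z))\,dz.
\]
By Lemma \ref{lem:estimates}, the domain of integration is $Z = \{z \in \Omega : X_t(z) \in \Lambda\}$, and $\abs{P_t - H_t} \le \delta^2$ on $Z$. Thus
\begin{equation}
\tag{$\dagger$}
\label{eq:on-Z}
\tr U_\hbar(g_t) = \abs\hbar^{-n}\int_Z \psi_\hbar(H_t(z))\,dz.
\end{equation}

To replace $Z$ by $\Omega$, we average over small translations. This is the usual method of $p$-adic stationary phase; see, for example, \cite{DF}, or the evaluation of Bessel functions in \cite[\S7]{Spice}. If $v \in \Lambda^\perp$, then $\norm v \le R_0\delta$, so Definition \ref{defn:admissible}(\ref{it:flat}) gives
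\[
\psi_\hbar(H_t(z + v)) = \psi_\hbar(H_t(z))\,\psi_\hbar(\pair{X_t(z)}v).
\]
Consequently,
\begin{align*}
\int_\Omega \psi_\hbar(H_t(z))\,dz
&= \int_\Omega \psi_\hbar(H_t(z))\cdot
	\frac1{\vol(\Lambda^\perp)}\int_{\Lambda^\perp}
		\psi_\hbar(\pair{X_t(z)}v)\,dv\,dz \\
&= \int_Z \psi_\hbar(H_t(z))\,dz,
\end{align*}
because the annihilator of $\Lambda^\perp$ is $\Lambda$. The result now follows from \eqref{eq:on-Z}.
\end{proof}

\begin{thm}
\label{thm:weyl}
For small $\hbar$, we have
\[
N_\hbar(B) = \abs\hbar^{-n}\vol F^{-1}(B)
\quad\text{for every cell $B$.}
\]
In particular, the joint eigenvalues are exactly the cells that meet $F(\Omega)$.
\end{thm}

\begin{proof}
If $B = E + \hbar L^*$, then $N_\hbar(B)$ is the average over $t \in L$ of $\psi_\hbar(-t\cdot E)\tr U_\hbar(g_t)$. The average of $\psi_\hbar(t\cdot(F(z) - E))$ is $1$ if $F(z) \in B$, and is $0$ otherwise; so the formula follows from Theorem \ref{thm:trace}. The open set $F^{-1}(B)$ has positive volume unless it is empty.
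\end{proof}

\begin{rem}
\label{rem:proper}
If $M$ is not compact, then Theorem \ref{thm:weyl} applies to each of its compact, open subsets. When $F$ is proper, it therefore describes the spectrum in any bounded window: one applies it to the pre-image of a ball.
\end{rem}

\section{The inverse problem}
\label{sec:inverse}

We now return to integrable systems, so that $m = n$. Any given ball in $K^n$ is a union of cells for small $\hbar$, and a finite measure on $K^n$ is determined by its values on balls. Thus Theorem \ref{thm:weyl} has the following consequence.

\begin{cor}
\label{cor:DH}
Two systems are isospectral if and only if they have the same Duistermaat--Heckman measure.
\end{cor}

\subsection{Away from the critical set}

The argument in this case is a variant of Serre's classification of compact, $p$-adic manifolds by counting balls \cite{Serre}. We regard $V$ as carrying the form $\omega_0$ and the map $(x, y) \mapsto x$. A \emph{box} is a product of two compact, open subsets of $K^n$, with the resulting structure of a regular system.

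\begin{lemma}
\label{lem:boxes}
If $(M, \omega, F)$ is regular, then, for all sufficiently large $j$, it is isomorphic to a finite, disjoint union of boxes $(c + \varpi^j\OO^n) \times \varpi^j\OO^n$.
\end{lemma}

\begin{proof}
We begin with the classical flow-box construction. For $z \in M$, the kernel of $dF(z)$ is Lagrangian. In a Darboux chart, choose an affine Lagrangian subspace through $z$ that is transverse to this kernel. By the inverse function theorem, it is the image, near $z$, of a local section $\sigma$ of $F$. For $x$ near $F(z)$ and $y$ near $0$, put $\kappa(x, y) = \phi_{-y}(\sigma(x))$.

Then $F(\kappa(x, y)) = x$, and $\kappa$ carries $-\partial_{y_i}$ to $X_{F_i}$. The form $\kappa^*\omega - \omega_0$ thus has zero contraction with each $\partial_{y_i}$, is invariant under translation in $y$, and restricts to $0$ on $\{y = 0\}$. It is therefore $0$. This shows that $\kappa$ is a local isomorphism of systems.

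By compactness, $M$ is isomorphic to a finite, disjoint union of compact, open subsets of $V$. For large $j$, each of these is a union of cosets of $\varpi^j\OO^{2n}$. A translation in $y$ carries each coset to a box of the stated form.
\end{proof}

\begin{thm}
\label{thm:regular}
Isospectral, regular systems are isomorphic.
\end{thm}

\begin{proof}
Apply Lemma \ref{lem:boxes} to both systems, with the same $j$. The number of boxes lying over $c + \varpi^j\OO^n$ is $q^{2nj}\nu_F(c + \varpi^j\OO^n)$. By Corollary \ref{cor:DH}, it is the same for both.
\end{proof}

In fact, a single value of $\hbar$ suffices, and the reconstruction is explicit.

\begin{cor}
\label{cor:rebuild}
Let $(M, \omega, F)$ be regular, and $L$ an admissible lattice. For small $\hbar$, the system is isomorphic to the disjoint union of the boxes $B \times L$, where $B$ runs over the joint eigenvalues, repeated according to multiplicity.
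\end{cor}

\begin{proof}
By Lemma \ref{lem:boxes}, the measure $\nu_F$ has a locally constant, compactly supported density. For small $\hbar$, this density is constant on cells. The same is true for the union of boxes. Since $\vol(B \times L) = \abs\hbar^n$, Theorem \ref{thm:weyl} shows that the two measures agree. Now use Corollary \ref{cor:DH} and Theorem \ref{thm:regular}.
\end{proof}

\subsection{Near the critical set}

The next example shows that the spectrum does not even detect whether there are critical points.

\begin{example}
\label{ex:discs}
Let $K'/K$ be the unramified quadratic extension. Identify its ring of integers with $\OO^2$, and let $Q : \OO^2 \to \OO$ be the norm. It restricts to a surjective homomorphism of unit groups, which have volumes $1 - q^{-2}$ and $1 - q^{-1}$; and $Q(\varpi z) = \varpi^2Q(z)$. Therefore $\nu_Q$ has density $1 + q^{-1}$ on the elements of $\OO$ of even valuation, and $0$ elsewhere. Similarly, the measure attached to $(\OO^2, \varpi\omega_0, \varpi Q)$ has density $1 + q^{-1}$ on the elements of $\OO$ of odd valuation, and $0$ elsewhere. Let
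\[
(\Delta, \omega_\Delta, H_\Delta)
= (\OO^2, \omega_0, Q) \sqcup (\OO^2, \varpi\omega_0, \varpi Q).
\]
This system has two non-degenerate critical points. Nonetheless, its Duistermaat--Heckman density is constant on $\OO$, so it is isospectral to any box $\OO \times Y$ with $\vol(Y) = 1 + q^{-1}$.
\end{example}

\begin{thm}
\label{thm:never}
Every system is isospectral to uncountably many pairwise non-isomorphic systems.
\end{thm}

\begin{proof}
Apply Lemma \ref{lem:boxes} to a compact, open neighbourhood of a non-critical point. We see that $M$ contains a copy of a box $(c + a\OO^n) \times a\OO^n$, with $a \in K^\times$. Put $b = \varpi a$, and choose a compact, open set $Y \subseteq a\OO$ of volume $\abs b(1 + q^{-1})$.

For $u \in \OO^\times$, the system $(\Delta, uab\,\omega_\Delta, aH_\Delta)$ has the same Duistermaat--Heckman measure as $a\OO \times Y$. Take the product of $n$ copies of it, and add $c$ to the resulting map to $K^n$. Let $M_u$ be obtained from $M$ by putting this product in place of $(c + a\OO^n) \times Y^n$. By Corollary \ref{cor:DH}, $M_u$ is isospectral to $M$.

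For any system, let $I$ be the set of numbers $\tr(dX_{F_1}(z)^2)$, where $z$ runs over the isolated points of $\{z : dF(z) = 0\}$. This is a countable subset of $K$, and depends only on the isomorphism class of the system. For $M_u$, it contains $(ub)^{-2}\tr(dX_Q^2)$. Since $dX_Q$ is an invertible $2 \times 2$ matrix of trace $0$, we have $\tr(dX_Q^2) \ne 0$. The union of the sets $I$ attached to the $M_u$ is therefore uncountable, so the $M_u$ lie in uncountably many isomorphism classes.
\end{proof}

One might hope to rescue the situation by restricting the class of systems. As in the real case, call a system $F = (J, H)$ with $n = 2$ \emph{semitoric} if
\begin{itemize}
\item $J$ is the momentum map of an effective action, preserving $\omega$ and $F$, of the circle $\mathrm S^1 = \{(a, b) : a^2 + b^2 = 1\}$, and
\item the critical points of $F$ are non-degenerate, with only elliptic and focus--focus blocks.
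\end{itemize}
(See \cite{CP-JC,CP-G} for these notions over $\Q_p$.) Call it \emph{simple} if each fibre of $J$ contains at most one focus--focus point. In \cite{PV}, two such systems are regarded as equivalent if there is a symplectomorphism that pulls $(J', H')$ back to $(J, f(J, H))$ for a suitable function $f$. We shall use only that an equivalence preserves $J$.

\begin{thm}
\label{thm:semitoric}
Let $K = \Q_p$, with $p \equiv 3 \pmod4$. There is an uncountable family of simple, semitoric systems that are isospectral, but pairwise inequivalent.
\end{thm}

\begin{proof}
Put $i = \sqrt{-1}$. We identify $M = \Z_p^4$ with $\Z_p[i]^2$ by $\mathsf x = x_1 + ix_2$ and $\mathsf y = y_1 + iy_2$, and define $F = (J, H)$ by $H + iJ = \overline{\mathsf x}\,\mathsf y$. That is,
\[
J = x_1y_2 - x_2y_1
\quad\text{and}\quad
H = x_1y_1 + x_2y_2.
\]
This is the standard focus--focus model. Since $\Q_p(i)$ is a field, the origin is its only critical point. With respect to $\omega_0$, the field $X_J$ is multiplication by $i$. Thus $J$ is the momentum map for the scalar action of $\mathrm S^1 \subseteq \Z_p[i]^\times$, which is effective and preserves $\omega_0$ and $F$.

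For $u \in \Z_p^\times$, consider $(M, u\omega_0, F)$. The Liouville measure does not depend on $u$, so these systems are isospectral, by Corollary \ref{cor:DH}. The Hamiltonian field of $J$ is now multiplication by $i/u$. The group $\mathrm S^1 \cong \Z/(p + 1)\Z \times \Z_p$ has an automorphism that is trivial on the first factor, and is multiplication by $u^{-1}$ on the second. Composing the scalar action with it gives an effective action with momentum map $J$. Thus each of our systems is simple and semitoric.

An equivalence between two of them must fix the unique critical point of $J$, and conjugate the linearisations of the Hamiltonian fields of $J$ there. The square of the linearisation is the scalar $-u^{-2}$. Therefore the systems attached to $u$ and $u'$ are inequivalent unless $u' = \pm u$.
\end{proof}

\begin{rem}
The same proof, with $F_j = \half(x_j^2 + y_j^2)$ on $\Z_p^{2n}$, gives uncountably many isospectral, pairwise non-isomorphic \emph{toric} systems, i.e., momentum maps of effective actions of $(\mathrm S^1)^n$. Thus the analogue of the theorem of \cite{CPV} also fails, although the image of the momentum map can still be read from the spectrum.
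\end{rem}

\subsection{Morse functions}

We have seen two ways of losing information: critical points on a common fibre can hide one another, and the symplectic form can be multiplied by a unit. For Morse functions of one degree of freedom, there are no others.

\begin{thm}
\label{thm:morse}
Suppose that $n = 1$, and that each of the systems $(M, \omega, H)$ and $(M', \omega', H')$ has only non-degenerate critical points, with at most one on any fibre. They are isospectral if and only if there is an isomorphism $\phi : M \to M'$ of manifolds such that $H' \circ \phi = H$ and $\phi^*\omega' = u\omega$, for some analytic $u : M \to \OO^\times$.
\end{thm}

\begin{proof}
The condition on $\phi^*\omega'$ says exactly that $\phi$ preserves Liouville measure. Its sufficiency therefore follows from Corollary \ref{cor:DH}.

Conversely, suppose that $\nu_H = \nu_{H'}$. Fix $c \in K$, and a ball $B$ about $c$ that contains no critical value of $H$ or $H'$, except possibly $c$ itself. Put
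\[
\Theta(t) = \int_B \psi(t(s - c))\,d\nu_H(s)
\quad\text{for $t \in K$.}
\]
By Lemma \ref{lem:boxes}, a compact, open subset of $H^{-1}(B)$ without critical points contributes nothing to $\Theta(t)$ when $\abs t$ is large. In particular, $\Theta(t)$ is eventually $0$ if $c$ is not a critical value of $H$.

If $c$ is a critical value, then the analytic Morse lemma gives co-ordinates about the corresponding critical point in which $H = c + Q$, with $Q$ a non-degenerate binary quadratic form. The density of Liouville measure is locally constant; so, after shrinking the chart and scaling one co-ordinate, we may assume that it is $1$. By \cite{Weil}, for large $\abs t$,
\[
\Theta(t) = \gamma(tQ)\,\abs t^{-1}\abs{\det Q}^{-1/2}.
\]
Here $\det Q$ is the Hessian determinant, and $\gamma$ is the Weil index, a root of unity that depends only on the equivalence class of the form. It follows that $H$ and $H'$ have the same critical values. Moreover, the forms $Q$ and $Q'$ attached to $c$ satisfy $\abs{\det Q} = \abs{\det Q'}$, and $\gamma(tQ) = \gamma(tQ')$ for all large $t$, hence for all $t \in K^\times$.

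The form $Q$ is equivalent to $a\mathrm N_{\mathcal E}$, where $a \in K^\times$ and $\mathrm N_{\mathcal E}$ is the norm form of a quadratic \'etale algebra $\mathcal E$. Again by \cite{Weil}, we have $\gamma(tQ) = \eta_{\mathcal E}(ta)\gamma(\mathrm N_{\mathcal E})$, where $\eta_{\mathcal E}$ is the character of $K^\times$ whose kernel is the group of norms. The function $t \mapsto \gamma(tQ)$ thus determines first $\eta_{\mathcal E}$, hence $\mathcal E$, and then $a$ modulo norms. Therefore $Q = Q' \circ A$ for some $A \in \mathrm{GL}_2(K)$, and necessarily $\abs{\det A} = 1$.

As $c$ varies, the maps $A$ give a measure-preserving isomorphism between compact, open neighbourhoods of the two critical sets, which pulls $H'$ back to $H$. The complements of these neighbourhoods have no critical points, and have equal Duistermaat--Heckman measures. They are isomorphic, by Corollary \ref{cor:DH} and Theorem \ref{thm:regular}. We take $\phi$ to be the union of the two isomorphisms.
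\end{proof}

\section{A characterisation of isospectrality}

We finish with a statement that makes no assumption on the singularities.

\begin{thm}
\label{thm:summary}
Let $(M, \omega, F)$ and $(M', \omega', F')$ be integrable systems on compact, $2n$-dimensional symplectic manifolds over $K$. Let $N_\hbar$ and $N'_\hbar$ be their joint spectra, for a common admissible lattice, and let $C$ be the union of their sets of critical values. The following are equivalent.
\begin{enumerate}
\item\label{s:iso}
The systems are isospectral.
\item\label{s:weak}
For every ball $B \subseteq K^n$, we have
$\liminf_{\hbar \to 0} \abs\hbar^n\,\bigl|N_\hbar(B) - N'_\hbar(B)\bigr| = 0$.
\item\label{s:DH}
The measures $\nu_F$ and $\nu_{F'}$ are equal.
\item\label{s:reg}
The open sets $M \setminus F^{-1}(C)$ and $M' \setminus F'^{-1}(C)$ are isomorphic.
\item\label{s:null}
The systems become isomorphic after a closed set of measure $0$ is removed from each.
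\end{enumerate}
When these conditions hold, the systems are isomorphic if and only if their critical sets have isomorphic open neighbourhoods.
\end{thm}

\begin{proof}
By Theorem \ref{thm:weyl}, for a fixed ball $B$, we have $\abs\hbar^nN_\hbar(B) = \nu_F(B)$ for small $\hbar$. Together with Corollary \ref{cor:DH}, this shows that (\ref{s:iso}), (\ref{s:weak}), and (\ref{s:DH}) are equivalent.

Assume (\ref{s:DH}). Since $C$ is compact, its complement is a disjoint union of balls $B$. For each of them, $F^{-1}(B)$ and $F'^{-1}(B)$ are either both empty, or are compact, regular systems with the same Duistermaat--Heckman measure. They are isomorphic, by Corollary \ref{cor:DH} and Theorem \ref{thm:regular}. This proves (\ref{s:reg}).

By Sard's theorem, which holds for analytic maps over local fields of characteristic $0$ \cite[\S10.1]{Bourbaki}, the set $C$ has measure $0$. By Lemma \ref{lem:boxes}, so does the set of non-critical points of $F^{-1}(C)$; and the critical set has measure $0$ by definition. The same applies to $F'$. Thus (\ref{s:reg}) implies (\ref{s:null}). Since isomorphisms preserve Liouville measure, (\ref{s:null}) implies (\ref{s:DH}).

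In the last statement, necessity is clear. An isomorphism between open neighbourhoods of the critical sets carries one critical set onto the other, so we may shrink the neighbourhoods and assume that they are compact. Their complements have no critical points and, by (\ref{s:DH}), have the same Duistermaat--Heckman measure. They are therefore isomorphic too.
\end{proof}

\end{document}
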